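\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\up}{\underline{p}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Weil-Petersson form of a surface with boundary]
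{The Weil-Petersson form of a surface with boundary as the sum of Penner's and Kontsevich's forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cut a hyperbolic surface with geodesic boundary into right-angled hexagons. We show that, for all boundary lengths, the Weil-Petersson symplectic form is exactly the sum of Kontsevich's form in the widths of the arcs and of Penner's form in their $s$-lengths. This inverts Mondello's formula for the Poisson structure and leads to a product formula for the volume form. We deduce that the Weil-Petersson measure dominates the Kontsevich measure under the spine map. We also prove that its density tends to $1$ in mean if and only if the square of the perimeter is large compared to the cube of the area, with no restriction on the genus or on the number of boundary components.
\end{abstract}

\maketitle

\section*{Introduction}

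Let $S$ be a compact connected oriented surface of genus $g$ with $n\geq 1$ boundary components. Put
\[
m=2g-2+n,\qquad D=3g-3+n,
\]
and assume throughout that $D\geq 1$. The hyperbolic metrics on $S$ with geodesic boundary of lengths $\up=(p_C)\in\R_+^n$ form a symplectic manifold $\Teich(S)(\up)$ of dimension $2D$. Its Weil-Petersson form is $\omega=\sum d\ell_i\wedge d\tau_i$ in Fenchel-Nielsen coordinates \cite{Wol}.

At the two ends of the range of $\up$, this form has a simple expression in terms of a triangulation. For surfaces with cusps, Penner \cite{Pen} wrote it as a sum over triangles, with constant coefficients in the logarithms of the $\lambda$-lengths. For metric ribbon graphs, which model surfaces with very long boundary, its place is taken by Kontsevich's form \cite{Kon}, which has constant coefficients in the edge lengths.

The range in between was studied by Mondello \cite{Mon}. A maximal system of disjoint arcs cuts $S$ into right-angled hexagons, and the lengths $a_\al$ of the arcs are coordinates on $\Teich(S)$. He computed the Poisson brackets of the $a_\al$'s (Theorem~\ref{thm:mondello} below) and recovered the two forms above as limits. The formula is not local, since it couples any two arcs that reach the same boundary component, and it gives the inverse of $\omega$ rather than $\omega$. A second system of coordinates, the widths $w_\al$, is due to Luo \cite{Luo}, who suggested that $\omega$ should have an explicit expression in terms of them.

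Our main result is that the two limits already account for the whole form. Write $s_\al=\cosh(a_\al/2)$ and $u_\al=\log s_\al$.

\begin{theorem*}[see Theorem~\ref{thm:main}]
For every triangulation of $S$ and every $\up\in\R_+^n$, we have on the whole of $\Teich(S)(\up)$
\[
\omega=-\frac12\sum_C\sum_{i<j}dw_{\al_i}\wedge dw_{\al_j}
-2\sum_h\,(du_1\wedge du_2+du_2\wedge du_3+du_3\wedge du_1).
\]
Here $\al_1,\al_2,\dots$ are the arcs met along the boundary component $C$ in the positive direction, and $1,2,3$ are the cyclically ordered arcs of the hexagon $h$.
\end{theorem*}

The first sum is Kontsevich's form. The second is Penner's, with the $s_\al$'s in place of the $\lambda$-lengths. The reason for the identity is that each shear coordinate is the sum of a width and of the logarithm of a cross-ratio of $s$-lengths. The form $\omega$ is known to be constant in shear coordinates (\cite{PP}, \cite{Fock}, \cite{SB}), and the mixed terms cancel by Luo's variational principle \cite{Luo}. The same computation gives the volume form in the coordinates $u_\al$, as a product of one factor for each boundary component and one for each hexagon (Theorem~\ref{thm:volume}). Explicit expressions of this volume form in other coordinates are given in \cite{AM} and, in genus $0$ with a cusp, in \cite{BMZ}.

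We then turn to long boundaries. The spine construction (\cite{BE}, \cite{Luo}) identifies the moduli space $\M(S)(\up)$ with a space of metric ribbon graphs, whose edge lengths are the widths. So we can consider the density
\[
J=\frac{d\mu_{WP}}{d\mu_K}
\]
of the Weil-Petersson measure with respect to the Kontsevich measure. By Mondello \cite{Mon} and Do \cite{Do}, $J\to1$ when a fixed graph is dilated. The lack of uniform control on $J$ was pointed out in \cite{BCDGW}. The best estimates that we know of are due to Talbott \cite{Tal}. For fixed $(g,n)$ and mutually comparable boundary lengths, he shows that $1/J$ is bounded on graphs without short cycles, and that $J=1+O(e^{-w/2})$ if all edges are longer than a large number $w$.

We compute $J$ exactly and find that
\[
J>1
\]
on every top-dimensional cell, for every $\up$ (Theorem~\ref{thm:jacobian}). We also determine the order of $J-1$, up to absolute constants, wherever it is small (Theorem~\ref{thm:pointwise}). In particular, Talbott's error term improves to $O(me^{-2w})$, and this exponent is optimal.

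The global comparison is governed by the ratio of area to perimeter. Set
\[
|\up|=\sum_Cp_C,\qquad \theta=\frac{2\pi m}{|\up|},\qquad \Lambda=D\theta^2,
\]
so that $\Lambda$ lies between $2\pi^2m^3/|\up|^2$ and $6\pi^2m^3/|\up|^2$. Let $\Prob_{WP}$ and $\Prob_K$ be the two measures normalized to have mass $1$, and let $d_{TV}(\Prob,\Prob')=\sup_U|\Prob(U)-\Prob'(U)|$.

\begin{theorem*}[see Theorems~\ref{thm:volumes} and~\ref{thm:tv}]
For all $g$, $n$ and $\up$,
\[
\Big(1+\frac{\theta^2}{73}\Big)^D-1\ \leq\ \int|J-1|\,d\Prob_K\ \leq\ (1+\theta^2)^D-1 .
\]
Thus, along any sequence of data $(g,n,\up)$, we have $J\to1$ in mean if and only if $|\up|/m^{3/2}\to\infty$. Moreover $d_{TV}(\Prob_{WP},\Prob_K)\leq\Lambda$ always, and $d_{TV}(\Prob_{WP},\Prob_K)\geq\Lambda/100$ if $\Lambda$ is smaller than an absolute constant.
\end{theorem*}

The upper bound for the integral is attained by the one-holed torus. For $n=1$, the scale $g^{3/2}$ can also be seen in the asymptotics of the coefficients of the volume polynomial, see \cite{Wang}. We do not prove a lower bound for the distance between the \emph{normalized} measures when $\Lambda$ is large.

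\subsection*{Plan of the paper}
Section~\ref{sec:prelim} fixes the notation and introduces two matrices, one antisymmetric and one positive definite, in terms of which everything is expressed. In Section~\ref{sec:form} we compute the symplectic form and the volume form. Section~\ref{sec:jacobian} contains the pointwise study of $J$, and Section~\ref{sec:large} the global one. The identities for right-angled hexagons that we need are proved in Appendix~\ref{app}.

\section{Triangulations and widths}\label{sec:prelim}

\subsection{Arcs and hexagons}
A \emph{triangulation} of $S$ is a maximal system $E$ of disjoint, essential, pairwise nonisotopic arcs with ends on $\pa S$. It has $3m$ arcs. Given a hyperbolic metric, we realize them as geodesics orthogonal to $\pa S$, so that they cut $S$ into $2m$ right-angled hexagons. For $\al\in E$ of length $a_\al$ we put
\[
s_\al=\cosh\frac{a_\al}2,\qquad T_\al=\tanh\frac{a_\al}2,\qquad
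u_\al=\log s_\al,\qquad v_\al=\log\sinh\frac{a_\al}2 .
\]
Each of these families is a system of coordinates on $\Teich(S)$.

We call \emph{sides} of a hexagon $h$ its three edges that lie on arcs, and \emph{corners} the three that lie on $\pa S$. Every arc carries two sides, which may belong to the same hexagon. We number the sides of $h$ by $1,2,3$ following the orientation of $\pa h$, and we always understand that $\{i,j,k\}=\{1,2,3\}$ in formulae about one hexagon. Let $b_k$ be the length of the corner between sides $i$ and $j$, and set
\[
r_i=\frac{b_j+b_k-b_i}{2},\qquad R=r_1+r_2+r_3,\qquad
\rho_h=\Big(\frac{\cosh r_1\cosh r_2\cosh r_3}{\cosh R}\Big)^{1/2}.
\]
Thus $b_k=r_i+r_j$. The \emph{width} $w_\al$ is the sum of the numbers $r$ attached to the two sides of $\al$.

Orient each boundary component $C$ as part of $\pa S$. Let $y_1,\dots,y_l$ be the ends of arcs on $C$ in their cyclic order, and let $\al_j$ be the arc that ends at $y_j$. Then $p_C=\sum_jw_{\al_j}$.

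Let $\eta=-\sum\pa/\pa\ell_i\wedge\pa/\pa\tau_i$ be the Weil-Petersson Poisson structure. Its symplectic leaves are the $\Teich(S)(\up)$, and on each leaf its matrix is the inverse of the matrix of $\omega$.

\begin{theorem}[\cite{Mon}, Theorem 4.1]\label{thm:mondello}
For $\al,\be\in E$,
\[
\eta(da_\al,da_\be)=\frac12\sum_C\ \sum_{\substack{y\in\al\cap C,\ z\in\be\cap C\\ y\neq z}}
\frac{\sinh(p_C/2-d(y,z))}{\sinh(p_C/2)},
\]
where $d(y,z)\in(0,p_C)$ is the distance from $y$ to $z$ in the positive direction of $C$.
\end{theorem}

\subsection{The forms of Kontsevich and Penner}
Let $\ep_{\al\be}$ be the number of corners that run from $\al$ to $\be$, minus the number that run from $\be$ to $\al$. This defines an antisymmetric matrix $\ep$ acting on $\R^E$, which we endow with the standard scalar product. Set
\[
V=\Big\{\xi\in\R^E\ \Big|\ \sum_j\xi_{\al_j}=0\text{ for every }C\Big\},
\]
and for $\xi,\xi'\in V$
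\[
\Omega(\xi,\xi')=-\frac12\sum_C\sum_{i<j}\big(\xi_{\al_i}\xi'_{\al_j}-\xi_{\al_j}\xi'_{\al_i}\big).
\]
Along a leaf, $dw$ takes values in $V$. The two sums in our main formula are
\[
\omega_K(X,Y)=\Omega(dw(X),dw(Y)),\qquad \omega_P(X,Y)=-2\la du(X),\ep\,du(Y)\ra .
\]
The next lemma is essentially in \cite{Kon}. We prove it in order to fix signs and constants.

\begin{lemma}\label{lemma:linear}
The image of $\ep$ is $V$, and $\Omega(\xi,\ep\zeta)=2\la\xi,\zeta\ra$ for all $\xi\in V$ and $\zeta\in\R^E$.
\end{lemma}

\begin{proof}
Attach the number $\zeta_i+\zeta_j-\zeta_k$ to the corner between sides $i$ and $j$ of each hexagon. Along $C$, let $z_j$ be the number attached to the corner from $y_j$ to $y_{j+1}$, with $z_0=z_l$. The two corners that meet at $y_j$ are adjacent to the two sides of $\al_j$, and so $(\ep\zeta)_{\al_j}=z_j-z_{j-1}$. Hence $\ep\zeta\in V$. The contribution of $C$ to $\Omega(\xi,\ep\zeta)$ is
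\[
-\frac12\sum_j\xi_{\al_j}\big((z_l-z_j)-(z_{j-1}-z_0)\big)=\frac12\sum_jz_j(\xi_{\al_j}+\xi_{\al_{j+1}}).
\]
If we regroup these terms by hexagons, each hexagon contributes
\[
\frac12\sum_k(\zeta_i+\zeta_j-\zeta_k)(\xi_i+\xi_j)=\sum_i\xi_i\zeta_i .
\]
Every arc has two sides, so the formula follows. It implies that $\ker\ep\subset V^\perp$, that is, $V\subset\operatorname{im}\ep$.
\end{proof}

\subsection{The variation of the widths}
The symmetry and the positivity in the following lemma are Luo's variational principle \cite{Luo}. We will also need the explicit expression \eqref{eq:G}. For $\zeta\in\R^E$, let $\zeta_h\in\R^3$ be the vector of its values on the sides of $h$.

\begin{lemma}\label{lemma:H}
In a hexagon $h$ we have $du=-G_h\,dr$, where $G_h$ is the symmetric positive definite matrix given by
\begin{equation}\label{eq:G}
\la\xi,G_h\xi\ra=\sum_k\frac{(\xi_i+\xi_j)^2}{e^{2b_k}-1}
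+\frac{(\xi_1+\xi_2+\xi_3)^2}{e^{2R}+1}+\sum_i\frac{\xi_i^2}{e^{2r_i}+1}.
\end{equation}
Hence $dw=-H\,du$ on $\Teich(S)$, where $H$ is the symmetric positive definite matrix given by $\la\zeta,H\zeta\ra=\sum_h\la\zeta_h,G_h^{-1}\zeta_h\ra$.
\end{lemma}

\begin{proof}
By \eqref{eq:A1},
\[
2u_i=\log\cosh r_i+\log\cosh R-\log\sinh(r_i+r_j)-\log\sinh(r_i+r_k).
\]
So $-2\,\pa u/\pa r$ is the symmetric matrix of the quadratic form
\[
\sum_k\coth(b_k)(\xi_i+\xi_j)^2-\tanh(R)(\xi_1+\xi_2+\xi_3)^2-\sum_i\tanh(r_i)\xi_i^2 .
\]
Subtracting $\sum_k(\xi_i+\xi_j)^2-(\sum_i\xi_i)^2-\sum_i\xi_i^2=0$, we get \eqref{eq:G}. The last claim follows by summing $dr=-G_h^{-1}du$ over the two sides of each arc.
\end{proof}

In particular, the widths are local coordinates on $\Teich(S)$. Their differential identifies the tangent space of a leaf with $V$, and $\ep$ has rank $2D$.

\section{The Weil-Petersson symplectic form}\label{sec:form}

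\subsection{Widths and shears}
Define functions $x_\al$ on $\Teich(S)$ by
\begin{equation}\label{eq:x}
x=w-\ep u,\qquad\text{so that}\qquad dx=-(H+\ep)\,du .
\end{equation}
As $H+\ep$ is invertible, these are local coordinates. By Lemma~\ref{lemma:linear}, $\sum_jx_{\al_j}=p_C$ for every $C$. Explicitly, $x_\al$ is the sum of the numbers $\sigma$ attached to the two sides of $\al$, where in each hexagon
\[
\sigma_1=r_1+u_3-u_2,\qquad\sigma_2=r_2+u_1-u_3,\qquad\sigma_3=r_3+u_2-u_1 .
\]

To the corner that runs from side $1$ to side $2$ we attach $\delta=b_3+\log(T_2/T_1)$, and cyclically for the other two. Dividing \eqref{eq:A4} by $T_1$ and by $e^{b_3}T_2$, we see that $\delta>0$ and
\begin{equation}\label{eq:phi}
\varphi:=\log(e^\delta-1)=\sigma_1-v_1,\qquad
\bar\varphi:=\log(1-e^{-\delta})=-\sigma_2-v_2 .
\end{equation}
Notice that $d\bar\varphi=e^{-\delta}d\varphi$. Along $C$, we give the index $j$ to the corner from $y_j$ to $y_{j+1}$, and we extend all indices periodically to $\mathbb Z$. Then
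\begin{equation}\label{eq:rec}
\varphi_j-\bar\varphi_{j-1}=x_{\al_j},\qquad\delta_1+\dots+\delta_l=p_C .
\end{equation}

\begin{remark}
The $x_\al$'s are Thurston's shear coordinates for the ideal triangulation obtained by spinning the arcs in the positive direction of $\pa S$. Indeed, lift $C$ to the imaginary axis of the upper half-plane, oriented upwards. The spun arcs become vertical lines with feet at $-q_j$, where $q_j=|y_j|T_{\al_j}$. As $q_{j+1}/q_j=e^{\delta_j}$, the shear along the $j$-th line is $\log\frac{q_{j+1}-q_j}{q_j-q_{j-1}}=\varphi_j-\bar\varphi_{j-1}$. So the next proposition is the known formula for the bracket of the shears \cite{Fock}. We derive it from Theorem~\ref{thm:mondello}, which keeps the normalization consistent and shows that the two formulae are equivalent.
\end{remark}

\begin{proposition}\label{prop:bracket}
We have $\eta(dx_\al,dx_\be)=\frac12\ep_{\al\be}$.
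\end{proposition}

\begin{proof}
Put $f(y_j)=\bar\varphi_{j-1}$. By \eqref{eq:rec}, $df(y_{j+1})=e^{-\delta_j}\big(df(y_j)+dx_{\al_j}\big)$. Since $p_C>0$, we can iterate indefinitely and obtain
\[
T_{\al_j}\,df(y_j)=T_{\al_j}\sum_{i<j}e^{-\delta_i-\dots-\delta_{j-1}}\,dx_{\al_i}
=\sum_{i<j}e^{-d_{ij}}\,T_{\al_i}\,dx_{\al_i}.
\]
Here $i$ ranges over all integers less than $j$, and $d_{ij}$ is the total length of the corners $i,\dots,j-1$.

If $y,y'$ are the ends of $\al$, then $f(y)+f(y')=-x_\al-2v_\al$ by \eqref{eq:phi}. Also $2T_\al\,dv_\al=da_\al$. Summing the geometric series, we find
\[
da_\al=-\sum_\be\Gamma_{\al\be}T_\be\,dx_\be,\qquad
\Gamma_{\al\be}=\sum_C\ \sum_{y\in\al\cap C,\ z\in\be\cap C}\gamma(y,z),
\]
where $\gamma(y,y)=\frac12\coth(p_C/2)$ and, for $y\neq z$,
\[
\gamma(y,z)=\frac{e^{-d(z,y)}}{1-e^{-p_C}}=\frac{e^{d(y,z)-p_C/2}}{2\sinh(p_C/2)} .
\]
Let $T=\diag(T_\al)$ and $M=H+\ep$. As $du=\frac12T\,da$, comparison with \eqref{eq:x} gives $M^{-1}=\frac12T\Gamma T$.

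Theorem~\ref{thm:mondello} says that the matrix of $\eta$ in the coordinates $a$ is $\frac12(\Gamma^{\top}-\Gamma)$. So in the coordinates $u$ it is $\frac14\big((M^{\top})^{-1}-M^{-1}\big)$, and in the coordinates $x$ it is
\[
\tfrac14M\big((M^{\top})^{-1}-M^{-1}\big)M^{\top}=\tfrac14(M-M^{\top})=\tfrac12\ep .\qedhere
\]
\end{proof}

\subsection{The main formula}

\begin{theorem}\label{thm:main}
For every triangulation of $S$ and every $\up\in\R_+^n$, we have $\omega=\omega_K+\omega_P$ on $\Teich(S)(\up)$.
\end{theorem}

\begin{proof}
In the coordinates $x$, the tangent space of the leaf is $V$. By Proposition~\ref{prop:bracket}, $\omega$ is determined by $\omega(\xi,\frac12\ep\zeta)=\la\xi,\zeta\ra$ for $\xi\in V$ and $\zeta\in\R^E$. Lemma~\ref{lemma:linear} then gives
\begin{equation}\label{eq:omegax}
\omega(X,Y)=\Omega(dx(X),dx(Y)).
\end{equation}
Substitute $dx=dw-\ep\,du$ and use Lemma~\ref{lemma:linear} again:
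\begin{align*}
\omega(X,Y)={}&\Omega(dw(X),dw(Y))+2\la\ep\,du(X),du(Y)\ra\\
&-2\la dw(X),du(Y)\ra+2\la du(X),dw(Y)\ra .
\end{align*}
The first line is $(\omega_K+\omega_P)(X,Y)$. The second vanishes, because $dw=-H\,du$ with $H$ symmetric.
\end{proof}

\subsection{The volume form}
Let $\mu_{WP}=|\omega^D|/D!$ and $\mu_K=|\omega_K^D|/D!$. Kontsevich (\cite[Appendix C]{Kon}, see also \cite{CMS}) proved that, for every triangulation,
\begin{equation}\label{eq:constant}
d\mu_K\prod_Cdp_C=2^m\prod_\al dw_\al .
\end{equation}

\begin{theorem}\label{thm:volume}
For every triangulation of $S$, we have on $\Teich(S)$
\[
d\mu_{WP}\prod_Cdp_C=4^m\prod_C2\sinh\frac{p_C}2\ \prod_h\frac1{\rho_h}\ \prod_\al du_\al ,
\]
where in terms of the $s$-lengths of the sides of $h$
\[
\rho_h^2=1+\frac{s_1^4+s_2^4+s_3^4-2s_1^2s_2^2-2s_2^2s_3^2-2s_3^2s_1^2}{4s_1^2s_2^2s_3^2}.
\]
\end{theorem}

\begin{proof}
The expression for $\rho_h$ is \eqref{eq:A5}. By \eqref{eq:omegax} and \eqref{eq:constant}, the left-hand side of the first formula is $2^m\prod dx_\al$. So we must show that
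\begin{equation}\label{eq:det}
\det(H+\ep)=2^m\prod_C2\sinh\frac{p_C}2\ \prod_h\frac1{\rho_h}.
\end{equation}
This determinant is positive, and so we can ignore signs.

Let the hexagons vary independently of each other. We now have $6m$ variables $v$, one for each side. Attach to every end $y_j$ the function $X_j=\varphi_j-\bar\varphi_{j-1}$. We compute the Jacobian $\Delta$ of the $6m$ functions $X$ in two ways, at a point where the two sides of every arc have equal length.

Let $v',v''$ be the variables of the two sides of $\al$, and keep writing $x_\al=\sigma'+\sigma''$. By \eqref{eq:phi}, the functions $X$ at the two ends of $\al$ are $x_\al\pm(v'-v'')$. Take $v'$ and $v'-v''$ as variables. Since $du_\al=T_\al^2\,dv_\al$, we obtain
\[
\Delta=2^{3m}\det(H+\ep)\prod_\al T_\al^2 .
\]

On the other hand, $dX_j=d\varphi_j-e^{-\delta_{j-1}}d\varphi_{j-1}$. Thus $\pa X/\pa\varphi$ has one cyclic block for each $C$, of determinant $1-e^{-p_C}$. The matrix $\pa\varphi/\pa v$ has one block for each hexagon, of determinant $\pm4e^RT_1T_2T_3/\rho_h$ by Lemma~\ref{lemma:localdet}. The numbers $R$ add up to $|\up|/2$, so that
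\[
\Delta=4^{2m}\prod_C2\sinh\frac{p_C}2\ \prod_\al T_\al^2\ \prod_h\frac1{\rho_h}.
\]
The two expressions for $\Delta$ give \eqref{eq:det}.
\end{proof}

\section{The Jacobian of the spine map}\label{sec:jacobian}

The spine map is a homeomorphism from $\M(S)(\up)$ to the space of metric ribbon graphs of type $(g,n)$ with perimeters $\up$ (\cite{BE}, \cite{Luo}; see \cite[Section 2]{Mon}). The top-dimensional cells correspond to triangulations. Such a cell is the locus where all the widths $w_\al$ are positive, and there the $w_\al$'s are the edge lengths of the dual trivalent graph. Together, these cells have full measure for both $\mu_{WP}$ and $\mu_K$ (see \cite[Appendix B]{Tal}). In this section we work in one of them.

\subsection{An exact formula}
The real antisymmetric matrix $H^{-1/2}\ep H^{-1/2}$ has rank $2D$. Write its nonzero eigenvalues as $\pm\sqrt{-1}\,\lambda_1,\dots,\pm\sqrt{-1}\,\lambda_D$.

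\begin{theorem}\label{thm:jacobian}
The density $J=d\mu_{WP}/d\mu_K$ is
\[
J=\frac{\det(H+\ep)}{\det H}=\prod_{k=1}^D(1+\lambda_k^2),
\]
where the numerator is given by \eqref{eq:det}. In particular, $J>1$.
\end{theorem}

\begin{proof}
We have $dx=(1+\ep H^{-1})\,dw$. By \eqref{eq:omegax}, $J$ is the absolute value of the determinant of $1+\ep H^{-1}$ on $V$. This operator induces the identity on $\R^E/V$, so its determinant on $V$ equals its determinant on $\R^E$. Finally, $\ep H^{-1}$ is conjugate to $H^{-1/2}\ep H^{-1/2}$.
\end{proof}

\begin{remark}
The density also controls the forms themselves. Put $N=\ep H^{-1}$. By Lemma~\ref{lemma:linear}, $\Omega(\xi,N\xi')$ is symmetric on $V$. So Theorem~\ref{thm:main} reads $\omega(\xi,\xi')=\omega_K(\xi,(1-N^2)\xi')$ in the coordinates $w$. The eigenvalues of $\omega$ relative to $\omega_K$ are thus the numbers $1+\lambda_k^2$, which all lie in $(1,J]$.
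\end{remark}

\subsection{Estimates in terms of the widths}
Define
\[
Q(w)=\sum_{\{\al,\be\}\subset E}\ep_{\al\be}^2\,e^{-w_\al-w_\be}.
\]
Only pairs of adjacent edges of the ribbon graph contribute, and $\sum\ep_{\al\be}^2\leq12m$.

\begin{theorem}\label{thm:pointwise}
On every top-dimensional cell, $J\geq1+Q/11^2$. If $w_\al+w_\be\geq5$ whenever $\ep_{\al\be}\neq0$, then also $J\leq\exp(112^2\,Q)$.
\end{theorem}

Notice that the hypothesis allows arbitrarily short edges. We first show that each width is shared almost equally between its two sides.

\begin{lemma}\label{lemma:balanced}
Assume that all the widths are positive. Then:
\begin{itemize}
\item[(a)] every hexagon satisfies $\frac12<\rho_h<1$ and $s_i\leq s_j+s_k$;
\item[(b)] every arc satisfies $s_\al\leq\coth(w_\al/2)$;
\item[(c)] every side of $\al$ satisfies $e^{2r}\geq\frac13$ and $\frac18e^{w_\al}\leq e^{2r}\leq8e^{w_\al}$.
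\end{itemize}
\end{lemma}

\begin{proof}
Put $t_i=\tanh r_i$. By \eqref{eq:A2}, $\rho_h^{-2}=1+t_1t_2+t_2t_3+t_3t_1<4$. If $r,r'$ belong to the two sides of an arc, in the hexagons $h,h'$, then \eqref{eq:A2} also gives
\begin{equation}\label{eq:ratio}
\cosh r/\cosh r'=\rho_h/\rho_{h'} .
\end{equation}
Choose $h$ with $\rho_h$ maximal. For each of its sides we have $|r|\geq|r'|$ and $r+r'>0$, and so $r>0$. Hence $\rho_h<1$, and the same then holds for every hexagon. By \eqref{eq:A5}, this forces the triangle inequalities, and (a) follows.

One side of $\al$ has $r\geq w_\al/2$. So $T_\al=\rho_h/\cosh r\leq1/\cosh(w_\al/2)$, which is (b).

By (a), $t_1t_2+t_2t_3+t_3t_1>0$ in every hexagon. If $t_i<0$, then $t_j,t_k>0$ and $|t_i|<t_jt_k/(t_j+t_k)<\frac12$. Thus $e^{2r}\geq\frac13$ for every side, or equivalently $\cosh r\leq2e^r$. By \eqref{eq:ratio} and (a),
\[
e^r\leq2\cosh r\leq4\cosh r'\leq8e^{r'} .
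\]
The same holds with $r$ and $r'$ exchanged, and $r+r'=w_\al$. This proves (c).
\end{proof}

\begin{lemma}\label{lemma:corner}
Assume that all the widths are positive and that $w_\al+w_\be\geq5$ whenever $\ep_{\al\be}\neq0$. Consider a corner of length $b$ that runs from $\al$ to $\be$. Then either $e^{2b}\geq2$, or $\xi_\al+\xi_\be=0$ for all $\xi\in V$.
\end{lemma}

\begin{proof}
If $\ep_{\al\be}\neq0$, then $e^{2b}\geq e^5/64>2$ by Lemma~\ref{lemma:balanced}(c). If $\al=\be$, the corner closes up to a boundary component with a single end, and so $\xi_\al=0$ on $V$.

In the remaining case, $\al\neq\be$ and there is also a corner from $\be$ to $\al$. If it lies in a different hexagon, the two corners form a boundary component with just two ends, and $\xi_\al+\xi_\be=0$ on $V$.

So assume that both corners lie in the same hexagon $h$. Then two sides of $h$ lie on one of the two arcs, and the third side lies on the other one, which we call $\al_0$. By symmetry both corners have length $b$, and \eqref{eq:A1} gives $s_{\al_0}\sinh b\geq1$. Let $\al',\al''$ be the other arcs of the second hexagon adjacent to $\al_0$. They are distinct, because $S$ is not a pair of pants, and they do not bound $h$. Hence $\ep_{\al_0\al'}$ and $\ep_{\al_0\al''}$ are nonzero. So either $w_{\al_0}\geq\frac52$, or both $w_{\al'},w_{\al''}\geq\frac52$. As $\coth\frac54<\frac65$, parts (a) and (b) of Lemma~\ref{lemma:balanced} give $s_{\al_0}\leq\frac{12}5$ in both cases. Therefore $\sinh b\geq\frac5{12}$, that is, $e^b\geq\frac32$.
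\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
For a positive definite matrix $P$, put $q(P)=\frac12\tr(\ep^{\top}P\ep P)$. Suppose that $P\leq P'$ as quadratic forms on $V$. Then $\ep^{\top}P\ep\leq\ep^{\top}P'\ep$, and so
\[
2q(P)\leq\tr(\ep^{\top}P'\ep P)=\tr(\ep^{\top}P\ep P')\leq2q(P').
\]
Let $W=\diag(e^{-w_\al})$. We have $q(W)=Q$ and $q(H^{-1})=\sum\lambda_k^2$. Also $1+\sum\lambda_k^2\leq J\leq\exp\sum\lambda_k^2$. It is therefore enough to prove that $H^{-1}\geq W/11$ and, under the additional hypothesis, that $H^{-1}\leq112\,W$ on $V$.

Keeping only the last sum in \eqref{eq:G}, we get $G_h^{-1}\leq\diag(e^{2r_i}+1)$. For the two sides of $\al$, the smaller of $e^{2r},e^{2r'}$ is at most $e^{w_\al}$ and the larger is at most $8e^{w_\al}$. So $H\leq11\,W^{-1}$, which is the first inequality.

For the second, observe that
\begin{align*}
\la\xi,H^{-1}\xi\ra&=\max_\zeta\big(2\la\xi,\zeta\ra-\la\zeta,H\zeta\ra\big)\\
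&=\max_\zeta\sum_h\big(\la\xi_h,\zeta_h\ra-\la\zeta_h,G_h^{-1}\zeta_h\ra\big)
\leq\frac14\sum_h\la\xi_h,G_h\xi_h\ra .
\end{align*}
Let $\xi\in V$ and put $F_h=\sum_ie^{-2r_i}\xi_i^2$. The last sum in \eqref{eq:G} is at most $F_h$. The middle term is at most $3F_h$, because $R>r_i$. By Lemmas~\ref{lemma:corner} and~\ref{lemma:balanced}(c), each term of the first sum is at most
\[
4e^{-2r_i-2r_j}(\xi_i^2+\xi_j^2)\leq12\,(e^{-2r_i}\xi_i^2+e^{-2r_j}\xi_j^2).
\]
Hence $\la\xi_h,G_h\xi_h\ra\leq28F_h$. Finally $\sum_hF_h\leq16\la\xi,W\xi\ra$ by Lemma~\ref{lemma:balanced}(c), and $\frac14\cdot28\cdot16=112$.
\end{proof}

\begin{remark}
On the one-holed torus with three equal widths $w=p/6$, formula \eqref{eq:G} shows that $H$ acts on $V$ as the scalar $4\sinh w$, while $\ep^2$ acts as $-12$. So $J=1+3/(4\sinh^2w)$ at this point.
\end{remark}

\section{The case of large boundary lengths}\label{sec:large}

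\subsection{Comparison of the total volumes}
On the moduli space $\Mbar_{g,n}$ of stable pointed curves, consider the classes
\[
\sA=2\pi^2\kappa_1,\qquad\sB=\frac12\sum_Cp_C^2\psi_C .
\]
Both are nef \cite[Chapter XIV]{ACG}. We use the following three results. All volumes and intersection numbers are taken in the orbifold sense.
\begin{itemize}
\item[(i)] The total masses of $\mu_{WP}$ and $\mu_K$ are $V_{WP}(\up)=(\sA+\sB)^D/D!$ (Mirzakhani \cite{Mir1}) and $V_K(\up)=\sB^D/D!$ (Kontsevich \cite{Kon}).
\item[(ii)] $V_{WP}(\up)\leq e^{|\up|/2}\,V_{WP}(0)$ (Mirzakhani \cite[Lemma 3.2]{Mir2}).
\item[(iii)] Two nef classes on an irreducible projective variety of dimension $D$ satisfy Teissier's inequality $((\sA+\sB)^D)^{1/D}\geq(\sA^D)^{1/D}+(\sB^D)^{1/D}$ (see \cite[Corollary 1.6.3]{Laz}).
\end{itemize}
Put $Z(\up)=V_{WP}(\up)/V_K(\up)$ and recall that $\theta=2\pi m/|\up|$.

\begin{theorem}\label{thm:volumes}
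For all $g,n$ with $D\geq1$ and all $\up\in\R_+^n$,
\[
(1+\theta^2/73)^D\leq Z(\up)\leq(1+\theta^2)^D .
\]
\end{theorem}

The upper bound comes from the Hodge index theorem on a fibred surface. For one section this use of it is classical and goes back to Arakelov and Szpiro. Here we weight the sections by the boundary lengths.

\begin{lemma}\label{lemma:hodge}
If $\nu_1,\dots,\nu_{D-1}$ are nef classes on $\Mbar_{g,n}$, then
\[
(\theta^2\sB-\sA)\cdot\nu_1\cdots\nu_{D-1}\geq0 .
\]
\end{lemma}

\begin{proof}
By continuity and homogeneity, we may assume that the $\nu_i$'s are very ample on the coarse moduli space. Their product is then represented by a complete curve with no component inside the boundary. So it suffices to show that $\theta^2\sB-\sA$ has nonnegative degree on every family $\pi:\mathcal X\to Y$ of stable pointed curves with smooth general fibre, where $Y$ is a smooth projective curve.

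Let $\Sigma_C$ be the marked sections and $L=\omega_\pi(\sum\Sigma_C)$. We pull them back to the minimal resolution of $\mathcal X$. The sections are disjoint, and
\[
L^2=\deg\kappa_1,\qquad L\cdot\Sigma_C=0,\qquad\Sigma_C^2=-\deg\psi_C .
\]
The class $L-\frac{m}{|\up|}\sum p_C\Sigma_C$ has degree $0$ on a fibre. A fibre is numerically nontrivial and has square $0$. So, by the Hodge index theorem, the square of our class is not positive:
\[
\deg\kappa_1-\frac{m^2}{|\up|^2}\sum_Cp_C^2\deg\psi_C\leq0 .
\]
Multiplying by $2\pi^2$, we obtain $\deg(\sA-\theta^2\sB)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volumes}]
Lemma~\ref{lemma:hodge} gives $\sA^k\sB^{D-k}\leq\theta^2\sA^{k-1}\sB^{D-k+1}$ for $1\leq k\leq D$. Hence $\sA^k\sB^{D-k}\leq\theta^{2k}\sB^D$, and the upper bound follows from (i) and the binomial formula.

For the lower bound, let $\up'=4D\,\up/|\up|$. By (i) and (ii),
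\[
(4D/|\up|)^{2D}\,\sB^D=D!\,V_K(\up')\leq D!\,V_{WP}(\up')\leq e^{2D}\sA^D .
\]
Since $D\geq1$, we have $2D\geq m$. Therefore
\[
(\sA^D/\sB^D)^{1/D}\geq\Big(\frac{2m}{e|\up|}\Big)^2=\frac{\theta^2}{\pi^2e^2}\geq\frac{\theta^2}{73},
\]
and we conclude by (iii).
\end{proof}

\begin{remark}
The constant in the upper bound cannot be improved. For $(g,n)=(1,1)$ we have $V_{WP}=(p^2+4\pi^2)/48$, so that $Z=1+\theta^2$. For $(g,n)=(0,4)$ we have $V_{WP}=2\pi^2+\frac12\sum p_C^2$, and equality holds when the four lengths agree.
\end{remark}

\subsection{Convergence of the measures}
Recall that $\Lambda=D\theta^2$. We write $\Ex$ for the expectation with respect to $\Prob_K$.

\begin{theorem}\label{thm:tv}
For all $g,n$ with $D\geq1$ and all $\up\in\R_+^n$:
\begin{itemize}
\item[(a)] $\Ex|J-1|=Z-1$, and $\Lambda/73\leq Z-1\leq e^\Lambda-1$;
\item[(b)] $d_{TV}(\Prob_{WP},\Prob_K)\leq1-1/Z\leq\Lambda$;
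\item[(c)] if $\Lambda\leq\frac12$, then $d_{TV}(\Prob_{WP},\Prob_K)=(Z-1)\big(1+O(\sqrt\Lambda)\big)$, with an absolute implied constant.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\Ex J=Z$ and $J>1$, so (a) follows from Theorem~\ref{thm:volumes}. The density of $\Prob_{WP}$ with respect to $\Prob_K$ is $J/Z$. Hence
\begin{equation}\label{eq:tv}
d_{TV}(\Prob_{WP},\Prob_K)=\frac{\Ex(Z-J)_+}{Z}=\frac{Z-1-\Ex\min(J-1,Z-1)}{Z}.
\end{equation}
The minimum is positive and $Z\leq e^\Lambda$, which proves (b).

For (c), we must show that the last expectation is negligible. If $Q\leq112^{-2}$, then the hypothesis of Theorem~\ref{thm:pointwise} holds and $J-1\leq2\cdot112^2Q$. So in every case $\min(J-1,1)\leq2\cdot112^2Q$. As $\Lambda\leq\frac12$, we have $Z-1\leq1$, and therefore
\[
\min(J-1,Z-1)\leq\sqrt{(Z-1)\min(J-1,1)}\leq112\sqrt{2(Z-1)}\,\sqrt{Q(w)} .
\]
Now compare the graph with the one whose edges are half as long. The $\ep_{\al\be}$'s are integers, so $\sqrt{Q(w)}\leq Q(w/2)$. By the lower bound in Theorem~\ref{thm:pointwise},
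\[
\sqrt{Q(w)}\leq121\,\big(J(w/2)-1\big).
\]
The map $w\mapsto w/2$ carries $\Prob_K$ for the perimeters $\up$ to $\Prob_K$ for the perimeters $\up/2$. Hence
\[
\Ex\sqrt Q\leq121\,\big(Z(\up/2)-1\big)\leq121\,(e^{4\Lambda}-1)=O(\Lambda).
\]
Since $\Lambda\leq73(Z-1)$, we obtain $\Ex\min(J-1,Z-1)=O\big((Z-1)\sqrt\Lambda\big)$. Together with \eqref{eq:tv} and $Z=1+O(\Lambda)$, this proves (c).
\end{proof}

In particular, for a fixed surface $S$ the distance $d_{TV}(\Prob_{WP},\Prob_K)$ has exact order $|\up|^{-2}$ as $|\up|\to\infty$. This holds even if only one of the boundary components becomes long.

\appendix
\section{Identities in a right-angled hexagon}\label{app}

We keep the notation of Section~\ref{sec:prelim} for a single hexagon, and we write $\rho=\rho_h$ and $t_i=\tanh r_i$.

\begin{lemma}
The following identities hold:
\begin{gather}
s_i^2=\frac{\cosh r_i\cosh R}{\sinh b_j\sinh b_k},\label{eq:A1}\\
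T_i=\frac{\rho}{\cosh r_i},\qquad\rho^{-2}=1+t_1t_2+t_2t_3+t_3t_1,\label{eq:A2}\\
\frac{s_k}{s_is_j}=\frac{\rho\sinh b_k}{\cosh r_i\cosh r_j}=\rho\,(t_i+t_j),\label{eq:A3}\\
e^{b_3}T_2-T_1=e^{r_1}\frac{s_3}{s_1s_2},\label{eq:A4}\\
\rho^2=1+\frac{(s_j^2+s_k^2-s_i^2)^2-4s_j^2s_k^2}{4s_1^2s_2^2s_3^2}.\label{eq:A5}
\end{gather}
\end{lemma}

\begin{proof}
The cosine law for right-angled hexagons gives
\[
\cosh a_i\pm1=\frac{\cosh(b_j\pm b_k)+\cosh b_i}{\sinh b_j\sinh b_k}.
\]
The numerator is $2\cosh r_i\cosh R$ for the upper sign and $2\cosh r_j\cosh r_k$ for the lower one. This proves \eqref{eq:A1} and the first half of \eqref{eq:A2}. The second half is the addition formula for $\cosh R$. Equation \eqref{eq:A3} follows from \eqref{eq:A1}.

By \eqref{eq:A2} and \eqref{eq:A3}, equation \eqref{eq:A4} reduces to the identity $e^{r_1+r_2}\cosh r_1-\cosh r_2=e^{r_1}\sinh(r_1+r_2)$.

Finally, \eqref{eq:A3} gives $\rho t_i=(s_j^2+s_k^2-s_i^2)/(2s_1s_2s_3)$, and \eqref{eq:A2} gives $\rho^2=T_i^2+\rho^2t_i^2=1-s_i^{-2}+\rho^2t_i^2$. Together they yield \eqref{eq:A5}.
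\end{proof}

\begin{lemma}\label{lemma:localdet}
The three functions $\varphi$ attached to the corners by \eqref{eq:phi} satisfy
\[
\Big|\det\frac{\pa\varphi}{\pa v}\Big|=\frac{4e^R}{\cosh R}=\frac{4e^R\,T_1T_2T_3}{\rho}.
\]
\end{lemma}

\begin{proof}
We compute in the variables $r$. For the corner from side $1$ to side $2$, \eqref{eq:A2} and \eqref{eq:A3} give $\varphi=r_1+\log\sinh b_3-\log\cosh r_2$. Thus
\[
d\varphi=\frac1{\sinh b_3}\Big(e^{b_3}\,dr_1+\frac{\cosh r_1}{\cosh r_2}\,dr_2\Big),
\]
and cyclically. Hence $|\det\pa\varphi/\pa r|=(e^{2R}+1)/\prod\sinh b_i$.

Next, \eqref{eq:A2} gives
\[
2\,d\log T_i=-2t_i\,dr_i+\sum_{c=1}^3(t_c-\tanh R)\,dr_c .
\]
The matrix of this system is diagonal plus rank one. If $e_1,e_2,e_3$ are the elementary symmetric functions of the $t_i$'s, its determinant is $4(e_3-e_2\tanh R)$. As $\tanh R=(e_1+e_3)/(1+e_2)$, this equals
\[
4\rho^2(e_3-e_1e_2)=-4\rho^2\prod_k(t_i+t_j).
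\]
Now $dv_i=s_i^2\,d\log T_i$. Using \eqref{eq:A1} and \eqref{eq:A3}, we find
\[
\Big|\det\frac{\pa v}{\pa r}\Big|=\frac{\rho^2}{2}\prod_is_i^2\ \prod_k(t_i+t_j)=\frac{\cosh^2R}{2\prod\sinh b_i}.
\]
The quotient of the two determinants is $4e^R/\cosh R$. Finally, $T_1T_2T_3=\rho/\cosh R$ by \eqref{eq:A2}.
\end{proof}

\end{document}
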